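\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}[thm]{Example}

\newcommand{\G}{\mathcal{G}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\DeclareMathOperator{\Aut}{Aut}

\title{A short proof of the symmetry threshold for random graphs with specified degree sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brick, Gao and Southwell found the threshold at which a random graph with specified bounded degrees becomes symmetric, and gave sufficient conditions for asymmetry and for symmetry when the degrees grow. We give a short, self-contained proof of these theorems. Asymmetry follows from a single first moment bound for automorphisms of prime order. The argument also determines the threshold whenever the maximum degree is $o(n^{1/6})$, which corrects a conjecture of the same authors.
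\end{abstract}

\section{Introduction}

A graph is \emph{symmetric} if it has an automorphism other than the identity, and \emph{asymmetric} otherwise. Erd\H{o}s and R\'enyi~\cite{ER} proved that a uniformly random graph on $[n]=\{1,\dots,n\}$ is asymmetric asymptotically almost surely (a.a.s.), that is, with probability tending to 1 as $n\to\infty$. The same holds for random $r$-regular graphs. This was shown by Bollob\'as~\cite{Bol} for fixed $r\ge3$, by McKay and Wormald~\cite{MW} for moderately growing $r$, and by Kim, Sudakov and Vu~\cite{KSV} for the rest of the range $3\le r\le n-4$.

Let $\bfd=(d_1,\dots,d_n)$ be a graphical sequence of positive integers, of which $n_j$ are equal to $j$, and let $\G(\bfd)$ be a uniformly random simple graph with these degrees. For bounded degrees, the results of~\cite{MW} give asymmetry when $n_1=O(n^{1/3})$ and $n_2=O(n^{2/3})$. Brick, Gao and Southwell obtained the optimal conditions.

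\begin{thm}[{\cite[Theorem 2]{BGS}}]\label{thm:bounded}
Suppose that the entries of $\bfd$ are bounded by a constant.
\begin{enumerate}
\item[(a)] $\G(\bfd)$ is a.a.s.\ asymmetric when $n_1=o(n^{1/2})$ and $n_2=o(n)$.
\item[(b)] $\G(\bfd)$ is a.a.s.\ symmetric when $n_1=\omega(n^{1/2})$.
\item[(c)] For each $c>0$ there is $\delta(c)>0$ such that, if $n_1>cn^{1/2}$ or $n_2>cn$, then $\G(\bfd)$ is symmetric with probability greater than $\delta(c)$ for all large $n$.
\end{enumerate}
\end{thm}

They deduced this from two theorems that allow growing degrees~\cite[Theorems 3 and 4]{BGS}. Most of the work lies in the asymmetry theorem. Automorphisms that mainly move vertices of degree at least 3 are counted according to thirteen parameters. The others are excluded by a separate study of paths, cycles and dense subgraphs, together with a deterministic case analysis. We replace both parts by one short count.

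Write $(z)_i=z(z-1)\cdots(z-i+1)$, $M_i=\sum_v(d_v)_i$ and $\Delta=\max_v d_v$. Put
\[
\theta=\frac{\big(\sum_v d_v^2\big)^{1/2}}{M_1}=\frac{\sqrt{M_1+M_2}}{M_1},
\qquad f=f(\bfd)=n_1\theta+n_2\theta^2 .
\]
By the Cauchy--Schwarz inequality and the bounds $1\le d_v\le\Delta$,
\begin{equation}\label{eq:theta}
\frac1{M_1}\le\frac1n\le\theta^2\le\frac{\Delta}{M_1}\le\frac{\Delta}{n}.
\end{equation}
We prove the two general theorems of~\cite{BGS} in the following stronger forms.

\begin{thm}\label{thm:sub}
If $\Delta=o(n^{1/6})$ and $f=o(1)$, then $\G(\bfd)$ is a.a.s.\ asymmetric.
\end{thm}

\begin{thm}\label{thm:super}
Let $\Delta^2=o(M_1)$.
\begin{enumerate}
\item[(a)] If $f\to\infty$, then $\G(\bfd)$ is a.a.s.\ symmetric.
\item[(b)] For each $c>0$ there is $\delta(c)>0$ such that, if $f>c$, then $\G(\bfd)$ is symmetric with probability greater than $\delta(c)$ for all large $n$.
\end{enumerate}
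\end{thm}

\noindent\emph{Remark.}
(a) Theorem~\ref{thm:sub} contains~\cite[Theorem 3]{BGS}. With $\lambda=\Delta^2n/M_1$, the hypotheses of that theorem give
\[
\lambda=o(n^{1/6}),\qquad \lambda n_1^{1/2}n^{-1/4}=o(1),\qquad \lambda(n_2/n)^{\beta}=o(1)
\]
for a constant $0<\beta<1$, denoted there by $\alpha_2/2$. Since $1\le\Delta\le\lambda$, we have $\Delta=o(n^{1/6})$, and~\eqref{eq:theta} yields $f\le\lambda^2n_1n^{-1/2}+\lambda(n_2/n)^\beta=o(1)$.

(b) Theorem~\ref{thm:super} contains~\cite[Theorem 4]{BGS}, which is the same statement with $f$ replaced by
\[
g=\max\Big\{n_1\sqrt{M_2}/M_1,\ n_2\sqrt{M_2/M_1^3}\Big\}.
\]
Indeed $g\le f$, because $\sqrt{M_1M_2}\le M_1+M_2$.

(c) For $\Delta=o(n^{1/6})$ the two theorems match, so $f$ is a threshold function for symmetry. It was conjectured in~\cite{BGS} that $g$ plays this role when $\Delta$ grows slowly. The next example, verified in the Appendix, shows that the term involving $n_2$ has to be changed.

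\begin{example}\label{ex}
Let $D$ be even, with $D\to\infty$ and $D=o(n^{1/6})$. Let $\bfd$ have $\lfloor n/D\rfloor$ entries equal to $D$ and $\lfloor n/D^{3/4}\rfloor$ entries equal to $2$, the others being $4$. Then $g=o(1)$, but $\G(\bfd)$ is a.a.s.\ symmetric.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
By~\eqref{eq:theta}, $f$ lies between $n_1/\sqrt n+n_2/n$ and $\Delta$ times this quantity. Apply Theorem~\ref{thm:sub} for (a), and Theorem~\ref{thm:super} for (b) and (c).
\end{proof}

\noindent\textbf{Other related work.}
The closest arguments are those of McKay and Wormald~\cite{MW}, Wormald's simplification for regular graphs~\cite{Wor}, and their extension in~\cite{BGS}. From this line of work we take the idea of a union bound over a permutation and the orbits of edges at its moved vertices. Passing to automorphisms of prime order is a standard device, used for example for Latin squares in~\cite{MMM}. Bounding a coefficient of a generating function by one of its values is also standard. Our observation is that together these two devices handle vertices of all degrees at once.

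Estimates of subgraph probabilities by switchings go back to McKay~\cite{McK}, and we use a three-edge switching in the manner of McKay and Wormald~\cite{MW91}. Lemma~\ref{lem:switch} below is a known type of estimate, proved here for completeness. See Gao and Ohapkin~\cite{GO} and Larkin, McKay and Tian~\cite{LMT} for more refined results.

Automorphisms of the 2-core of a sparse binomial random graph were studied by Linial and Mosheiff~\cite{LM} and by Verbitsky and Zhukovskii~\cite{VZ}, among others. The twins of degree 2 in Section~\ref{sec:super} correspond to the shortest of the transposable paths in~\cite{VZ}. For the related problem of canonically labelling random regular graphs, see Isaev et al.~\cite{IMM}.

\section{Preliminary and notation}

Throughout, $G=\G(\bfd)$ and $n$ is sufficiently large. We identify a graph $H$ on $[n]$ with its edge set and write $d_H(v)$ for the degree of $v$ in $H$. For a set $T$ of vertices of a graph, $N(T)$ is the union of their neighbourhoods. All constants implicit in $O(\cdot)$ and $\Theta(\cdot)$ below are absolute.

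The \emph{support} of a permutation $\sigma$ of $[n]$ is the set of points that it moves. If $\sigma$ has prime order $p$, then its support is a union of $p$-cycles, and each orbit of $\sigma$ on unordered pairs has size $1$ or $p$. Every non-identity permutation has a power of prime order, so every symmetric graph has an automorphism of prime order.

For Theorem~\ref{thm:sub} we show that the expected number of such automorphisms tends to zero. For Theorem~\ref{thm:super} we apply the second moment method, as in~\cite{BGS}, but we count \emph{twins}, meaning two vertices with the same neighbourhood. Exchanging two twins is an automorphism.

\section{Asymmetry: proof of Theorem~\ref{thm:sub}}\label{sec:sub}

In this section we assume $\Delta=o(n^{1/6})$ and put $C=4e$. We need only one fact about the distribution of $G$, which is proved in Section~\ref{sec:subgraph}.

\begin{lemma}\label{lem:subgraph}
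Every graph $H$ on $[n]$ satisfies
\[
\pr(H\subseteq G)\le\prod_{uv\in H}\frac{Cd_ud_v}{M_1}.
\]
\end{lemma}

The main step bounds the probability of a given automorphism by a product over its moved vertices.

\begin{lemma}\label{lem:perm}
Let $\sigma$ be a permutation of prime order $p$ whose support $S$ has size $s$, and let $x=C\theta s^{1/(2p)}$. Then
\[
\pr(\sigma\in\Aut(G))\le e^{2s}\prod_{v\in S}(xd_v)^{d_v}.
\]
\end{lemma}

\begin{proof}
Give each pair $uv$ with $u\in S$ the weight
\[
w(uv)=\begin{cases}s^{-1/p}&\text{if }v\in S,\\ d_v/(\theta M_1)&\text{if }v\notin S,\end{cases}
\]
and let the weight of a set of pairs be the product of their weights. Since $x^2s^{-1/p}=C^2\theta^2\ge C/M_1$ by~\eqref{eq:theta}, and $x\ge C\theta$, we have
\begin{equation}\label{eq:split}
\frac{Cd_ud_v}{M_1}\le\begin{cases}(xd_u)(xd_v)\,w(uv)&\text{if }v\in S,\\ (xd_u)\,w(uv)&\text{if }v\notin S.\end{cases}
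\end{equation}

Let $\mathcal O$ be the set of orbits of $\sigma$ on the pairs that meet $S$. If $\sigma\in\Aut(G)$, then the edges of $G$ that meet $S$ form a union $H$ of members of $\mathcal O$, with $d_H(v)=d_v$ for all $v\in S$. For each fixed $H$ of this kind, Lemma~\ref{lem:subgraph} and~\eqref{eq:split} give
\[
\pr(H\subseteq G)\le w(H)\prod_{v\in S}(xd_v)^{d_v}.
\]
Now drop the condition on the degrees, and sum $w(H)$ over all unions of members of $\mathcal O$:
\[
\sum_H w(H)=\prod_{\Gamma\in\mathcal O}\big(1+w(\Gamma)\big)\le\exp\Big(\sum_{\Gamma\in\mathcal O}w(\Gamma)\Big).
\]
There are three kinds of orbit, and each kind has total weight at most $s/2$.
\begin{itemize}
\item An orbit of size 1 comes from a 2-cycle of $\sigma$. There are at most $s/2$ of these, each of weight at most 1.
\item There are at most $s^2/2$ orbits of size $p$ inside $S$, each of weight $1/s$.
\item Any other orbit joins one of the $s/p$ cycles in $S$ to a vertex $v\notin S$, and has weight $(d_v/(\theta M_1))^p$. As $\sum_v(d_v/(\theta M_1))^2=1$ and $p\ge2$, these weights sum to at most $s/p$.
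\end{itemize}
Thus $\sum_Hw(H)\le e^{2s}$, and the union bound over $H$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Fix a prime $p$ and a positive multiple $s=pt\le n$, and let $x$ be as in Lemma~\ref{lem:perm}. Let $E_{p,s}$ be the expected number of automorphisms of $G$ of order $p$ that move exactly $s$ vertices. A permutation of this type can be written as a list $(v_1,\dots,v_s)$ of its moved vertices, cycle after cycle, in $p^tt!\ge(s/e)^{s/p}$ ways, and the list determines the permutation. Summing the bound of Lemma~\ref{lem:perm} over all lists in $[n]^s$, we obtain
\begin{equation}\label{eq:E}
E_{p,s}\le\Big(e^3s^{-1/p}\sum_{v\in[n]}(xd_v)^{d_v}\Big)^s .
\end{equation}

By~\eqref{eq:theta} and $s^{1/(2p)}\le n^{1/4}$, we have $x\Delta\le C\Delta^{3/2}n^{-1/4}\le1/2$. Hence $(xj)^j\le x^3j^32^{3-j}=O(x^3)$ for $3\le j\le\Delta$, and so
\[
s^{-1/p}\sum_{v\in[n]}(xd_v)^{d_v}
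=O\big(n_1\theta s^{-1/(2p)}+n_2\theta^2+n\theta^3s^{1/(2p)}\big)
=O\big(f+\Delta^{3/2}n^{-1/4}\big).
\]
Therefore~\eqref{eq:E} gives $E_{p,s}\le\eta^s$ for some $\eta=o(1)$ that depends on neither $p$ nor $s$. Given $s$, there are at most $s$ choices for $p$. Consequently
\[
\pr(G\text{ is symmetric})\le\sum_{s\ge2}s\eta^s=o(1).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:subgraph}}\label{sec:subgraph}

We expose the edges of $H$ one at a time, using the following estimate. It holds for every degree sequence and will be used again in Section~\ref{sec:super}.

\begin{lemma}\label{lem:switch}
Let $H$ be a graph with $\pr(H\subseteq G)>0$, and let $uv$ be a pair not in $H$. Put $r_i=d_i-d_H(i)$ and $R=M_1-2|H|$. If $R\ge16\Delta^2$, then
\[
\pr(uv\in G\mid H\subseteq G)=\big(1+O(\Delta^2/R)\big)\frac{r_ur_v}{R}.
\]
\end{lemma}

\begin{proof}
Among the graphs with degree sequence $\bfd$ that contain $H$, let $\mathcal A$ consist of those containing $uv$, and let $\mathcal B$ consist of the rest. Call an edge \emph{free} if it is not in $H$. Each of these graphs has $R$ oriented free edges, and if $|T|\le4$ then at least $R-8\Delta^2$ of them have no end in $N(T)$.

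A \emph{switching} takes a graph in $\mathcal A$ to one in $\mathcal B$ by deleting free edges $uv,ya,zb$ and inserting non-edges $uy,vz,ab$. The six vertices must be distinct, except that $y=z$ is allowed.

In a graph of $\mathcal A$, a switching is determined by the oriented free edges $ya$ and $zb$. The choice is valid whenever $ya$ avoids $N(\{u,v\})$ and $zb$ avoids $N(\{u,v,y,a\})$. So the number of switchings from this graph lies between $(R-8\Delta^2)^2$ and $R^2$.

In a graph of $\mathcal B$, an inverse switching is determined by free edges $uy$ and $vz$ and an oriented free edge $ab$. Here $y\ne v$ and $z\ne u$ because $uv$ is absent, and the choice is valid whenever $ab$ avoids $N(\{u,v,y,z\})$. So the number of switchings into this graph lies between $r_ur_v(R-8\Delta^2)$ and $r_ur_vR$.

Double counting gives $|\mathcal A|=(1+O(\Delta^2/R))\,|\mathcal B|\,r_ur_v/R$. As $r_ur_v\le\Delta^2$, this also gives $|\mathcal A|+|\mathcal B|=(1+O(\Delta^2/R))|\mathcal B|$, and the lemma follows.
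\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:subgraph}]
We may assume that $\pr(H\subseteq G)>0$ and that $h=|H|\ge1$. Then $h\le M_1/2$. List the edges of $H$ as $u_jv_j$ for $0\le j<h$, and put $R_j=M_1-2j$.

If $R_j\ge\sqrt{M_1}$, then $\Delta^2=o(R_j)$. By Lemma~\ref{lem:switch}, the probability of $u_jv_j$ given the earlier edges is then at most $2d_{u_j}d_{v_j}/R_j$. For any other $j$, this bound holds trivially after multiplication by $M_1$. There are at most $\sqrt{M_1}$ such exceptional indices, and there are none unless $h\ge M_1/4$. So the extra factors have product at most $2^h$. Finally,
\[
\prod_{j<h}R_j\ge M_1^h\prod_{j<h}\Big(1-\frac jh\Big)=M_1^h\,\frac{h!}{h^h}\ge(M_1/e)^h .
\]
Multiplying the conditional probabilities gives the lemma with $C=4e$.
\end{proof}

\section{Symmetry: proof of Theorem~\ref{thm:super}}\label{sec:super}

Assume that $\Delta^2=o(M_1)$ and that $f$ is bounded away from zero. Both parts of the theorem follow once we show that
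\begin{equation}\label{eq:lower}
\pr(G\text{ is symmetric})\ge\frac1{1+o(1)+O(f^{-1}+f^{-2})}.
\end{equation}
If $n_1>M_1/2$, then some edge has two ends of degree 1, and exchanging them is an automorphism. So we may assume that $n_1\le M_1/2$. Then $M_2\ge M_1-n_1\ge M_1/2$, whence $\Delta^2=o(M_2)$ and $M_2/M_1^2=\Theta(\theta^2)$.

Applying Lemma~\ref{lem:switch} edge by edge gives, uniformly over graphs $H$ with at most eight edges,
\begin{equation}\label{eq:small}
\pr(H\subseteq G)=(1+o(1))\,M_1^{-|H|}\prod_v(d_v)_{d_H(v)} .
\end{equation}

Choose $k\in\{1,2\}$ such that $\phi=n_k\theta^k$ is at least $f/2$. Since $\theta\to0$ by~\eqref{eq:theta}, we have $n_k\to\infty$. Let $X$ be the number of unordered pairs of twins of degree $k$. Write $K_{A,W}$ for the complete bipartite graph with parts $A$ and $W$. A pair $A$ of vertices of degree $k$ is a twin pair exactly when $K_{A,W}\subseteq G$ for some $k$-set $W$ disjoint from $A$, and then $W$ is unique. By~\eqref{eq:small}, this has probability asymptotic to
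\[
\frac{(k!)^2}{M_1^{2k}}\sum_W\prod_{v\in W}(d_v)_2=\frac{k!\,\big(M_2-O(\Delta^2)\big)^k}{M_1^{2k}}=\Theta(\theta^{2k}).
\]
Hence $\ex X=\Theta(\phi^2)$. To bound $\ex X(X-1)$, we divide the ordered pairs $(A,B)$ of distinct twin pairs of degree $k$ into three classes.

\smallskip
\emph{Case 1: $A$ and $B$ intersect.} Then $K_{A\cup B,W}\subseteq G$ for some $k$-set $W$. Since $M_3\le(\sum_vd_v^2)^{3/2}=(\theta M_1)^3$, the expected number of such $(A,B)$ is, by~\eqref{eq:small},
\[
O\big(n_k^3(M_3/M_1^3)^k\big)=O(\phi^3).
\]

\emph{Case 2: $A$ and $B$ are disjoint and joined by an edge.} As both are twin pairs, all four edges between them are present. Since $k\le2$, this forces $B=N(A)$. So there are at most $X$ such $(A,B)$.

\smallskip
\emph{Case 3: $A$ and $B$ are disjoint and not joined by an edge.} Then $G$ contains edge-disjoint graphs $K_{A,W}$ and $K_{B,W'}$ with $|W|=|W'|=k$. By~\eqref{eq:small} and the inequality $(d_v)_{i+j}\le(d_v)_i(d_v)_j$, two given edge-disjoint graphs of this form are both present with probability at most $1+o(1)$ times the product of their probabilities. So this class contributes at most $(1+o(1))(\ex X)^2$.

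\smallskip
Altogether, $\ex X^2\le(1+o(1))(\ex X)^2+2\,\ex X+O(\phi^3)$. The Cauchy--Schwarz inequality now gives
\[
\pr(X>0)\ge\frac{(\ex X)^2}{\ex X^2}\ge\frac1{1+o(1)+O(\phi^{-1}+\phi^{-2})}.
\]
As $\phi\ge f/2$ and a graph with twins is symmetric, this proves~\eqref{eq:lower}. \qed

\section*{Appendix}

We verify Example~\ref{ex}. The sequence is graphical, being realised by a disjoint union of three regular graphs of even degree. We have $n_1=0$, $M_1\sim5n$ and $M_2\sim Dn$. Therefore
\[
g=\Theta(n_2D^{1/2}/n)=\Theta(D^{-1/4})\to0,
\qquad
f=\Theta(n_2D/n)=\Theta(D^{1/4})\to\infty .
\]
Since $\Delta^2=D^2=o(M_1)$, Theorem~\ref{thm:super}(a) shows that $\G(\bfd)$ is a.a.s.\ symmetric. \qed

\end{document}
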